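\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\XX}{\mathbb{X}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\supp}{supp}

\title[Greedy classes of arbitrary bases]{Linearity and optimality of the greedy
approximation classes of an arbitrary basis}
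\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for an arbitrary basis of a Banach or quasi-Banach space, when the
greedy classes $\cG^\alpha_q$ of Gribonval and Nielsen are linear spaces, and when
they coincide with the spaces $\cA^\alpha_q$ of best $m$-term approximation.
Earlier characterizations required some form of unconditionality. We prove that a
greedy class is linear only if it is a weighted Lorentz space, and that for a
Schauder basis this happens exactly when the basis is superdemocratic. The equality
$\cG^\alpha_q=\cA^\alpha_q$ holds if and only if $\alpha$ exceeds a critical index of
the basis. Every value in $[0,\infty]$ is the critical index of a superdemocratic
Schauder basis of Hilbert space.
\end{abstract}

\maketitle

\section{Introduction and background}

Let $\XX$ be an infinite-dimensional Banach or quasi-Banach space over
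$\FF\in\{\mathbb R,\mathbb C\}$. By a \emph{basis} of $\XX$ we mean a bounded
sequence $\XB=(x_n)_{n=1}^\infty$ with dense linear span that admits a bounded
sequence $(x_n^*)_{n=1}^\infty$ of biorthogonal functionals. Unless we say
otherwise, $\XB$ need not be a Schauder basis, and the functionals need not separate
points. The coefficients $x_n^*(f)$ of any $f\in\XX$ tend to zero, and we write
$(a_m(f))_{m=1}^\infty$ for the non-increasing rearrangement of their moduli.

Let $\Sigma_m$ be the set of linear combinations of at most $m$ basis vectors, and
put $S_Af=\sum_{n\in A}x_n^*(f)x_n$ for finite $A\subseteq\NN$. The set $A$ is a
\emph{greedy set} of $f$ if $|x_n^*(f)|\ge|x_k^*(f)|$ for all $n\in A$ and
$k\notin A$. The thresholding greedy algorithm of Konyagin and Temlyakov \cite{KT}
approximates $f$ by its projections on greedy sets. We shall compare three errors,
\begin{align*}
\sigma_m(f)&=\inf\{\norm{f-g}\colon g\in\Sigma_m\},\\
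\vartheta_m(f)&=\sup_A\,\inf\{\norm{f-g}\colon g\in\spn(x_n\colon n\in A)\},\\
\gamma_m(f)&=\sup_A\norm{f-S_Af},
\end{align*}
where $A$ runs over the greedy sets of $f$ of cardinality $m$. They are the best
$m$-term error, the Chebyshev-greedy error, and the greedy error.

Rates of decay will be measured with an exponent $0<q\le\infty$ and an
\emph{admissible weight}. This is a positive non-decreasing sequence $w$ for which
there are $0<\mu\le\nu$ and $C$ with
\begin{equation}\label{eq:weight}
C^{-1}(n/m)^\mu\le \frac{w(n)}{w(m)}\le C(n/m)^\nu,\qquad m\le n.
\end{equation}
For a non-negative sequence $(t_m)_{m=1}^\infty$ we put
\[
\norm{(t_m)}_{w,q}=\Big(\sum_{m=1}^\infty\frac{(w(m)t_m)^q}{m}\Big)^{1/q},
\]
which means $\sup_m w(m)t_m$ if $q=\infty$. The \emph{approximation space}
$\cA^w_q$ consists of all $f\in\XX$ with
\[
\norm{f}_{\cA^w_q}=\norm f+\norm{(\sigma_m(f))}_{w,q}<\infty.
\]
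Replacing $\sigma_m$ with $\vartheta_m$ or $\gamma_m$ gives the
\emph{Chebyshev-greedy class} $\cC^w_q$ and the \emph{greedy class} $\cG^w_q$.
Clearly $\cG^w_q\subseteq\cC^w_q\subseteq\cA^w_q$. In the classical case
$w(m)=m^\alpha$, $\alpha>0$, we use the superscript $\alpha$. Thus
$\cG^\alpha_\infty=\cA^\alpha_\infty$ means that thresholding attains the rate
$m^{-\alpha}$ whenever some $m$-term method does.

The space $\cA^w_q$ is always a quasi-Banach space (see \cite{Pietsch,BBG}). The
greedy classes, introduced by Gribonval and Nielsen \cite{GN} in 2001, are defined
through a nonlinear and discontinuous procedure, and two basic questions have
accompanied them.

\begin{question}\label{q:linear}
For which bases is $\cG^\alpha_q$ a linear space?
\end{question}

\begin{question}\label{q:equal}
For which bases is $\cG^\alpha_q=\cA^\alpha_q$?
\end{question}

\subsection{Greedy classes of bases with some unconditionality}
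The known answers are the following.
\begin{itemize}[leftmargin=*]
\item Gribonval and Nielsen \cite{GN} identified the greedy classes of almost greedy
bases with Lorentz sequence spaces. They observed that
$\cG^\alpha_q=\cA^\alpha_q$ for greedy bases and also for some conditional ones.
\item Garrig\'os, Hern\'andez and de Natividade \cite[\S7]{GHN} found unconditional
bases whose greedy classes are not linear. They conjectured that, among
unconditional bases, $\cG^\alpha_q=\cA^\alpha_q$ forces democracy.
\item Wojtaszczyk \cite[Theorem 3.1]{Woj}, completing an argument of Cabrelli,
Garrig\'os, Hern\'andez and Molter, proved the conjecture when the two quasi-norms
are assumed to be equivalent. He pointed out that linearity, and equality as sets,
were not understood.
\item Bern\'a, Chu and Hern\'andez \cite{BCH} extended his theorem to admissible
weights. They also introduced the Chebyshev-greedy classes and studied them for
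quasi-greedy bases.
\item Berasategui, Bern\'a and Garc\'ia \cite{BBG} obtained the most general results
we know of. They removed the assumption of equivalent quasi-norms, and found
necessary and sufficient conditions for truncation quasi-greedy bases with a mild
convergence property. They also showed that equality forces democracy if the basis
is unconditional for constant coefficients.
\end{itemize}
Recall that $\XB$ is \emph{truncation quasi-greedy} if
\begin{equation}\label{eq:tqg}
a_m(f)\,\norm{\Ind_{\varepsilon,A}}\le C\norm f
\end{equation}
whenever $A$ is a greedy set of $f$ of cardinality $m$ and $\varepsilon$ is the
sequence of signs of the coefficients of $f$. Here
$\Ind_{\varepsilon,A}=\sum_{n\in A}\varepsilon_nx_n$ with $|\varepsilon_n|=1$.
Unconditional and quasi-greedy bases have this property \cite{AABW}, so it is
assumed in all the characterizations above. We answer both questions with no
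hypothesis on the basis. The answers turn out to differ from each other, and the
second one depends on $\alpha$.

\subsection{Two conditions on an arbitrary basis}
We use the \emph{fundamental function} in the form
\[
\varphi(m)=\sup\Big\{\Big\lVert\sum_{n\in A}b_nx_n\Big\rVert\colon
|A|\le m,\ |b_n|\le1\Big\}.
\]
Restricting to $|b_n|=1$ gives an equivalent function
\cite[Corollary 2.3]{AABW}. So $\XB$ is \emph{superdemocratic} if and only if
$\norm{\Ind_{\varepsilon,A}}\ge c\,\varphi(|A|)$ for some $c>0$ and all $A$ and
$\varepsilon$. Put
\[
\norm f_{\cL^w_q}=\norm{(\varphi(m)a_m(f))}_{w,q}.
\]
The \emph{Lorentz space} $\cL^w_q$ consists of the vectors $f$ with
$\norm f_{\cL^w_q}<\infty$ that are the sum of their expansion
$\sum_nx_n^*(f)x_n$. It is a copy of a weighted Lorentz sequence space, and it is
always contained in $\cG^w_q$ (Lemma~\ref{lem:jackson}).

Our first condition is a democracy property of all the partial sums of
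$\Ind_{\varepsilon,A}$ taken together.

\begin{definition}
A \emph{path} of length $m$ is a sequence
$s_k=\sum_{i=1}^k\varepsilon_ix_{n_i}$, $1\le k\le m$, where $n_1,\dots,n_m$ are
distinct and $|\varepsilon_i|=1$. The basis is \emph{$q$-democratic along paths} if
there is $c>0$ such that every path satisfies
\[
\Big(\frac1m\sum_{k=1}^m\norm{s_k}^q\Big)^{1/q}\ge c\,\varphi(m),
\]
with the maximum on the left if $q=\infty$.
\end{definition}

Since $\norm{s_k}\le\varphi(m)$, for finite $q$ this says that there is $c>0$ such
that every path has at least $cm$ terms of norm at least $c\varphi(m)$. In
particular, the condition is the same for all finite $q$.

Our second condition concerns the quotient $\varphi(m)a_m(f)/\norm f$. Its supremum
over all $f\ne0$ is the squeeze symmetry parameter of Albiac, Ansorena and Bern\'a
\cite{AAB}. We need it only on sparse vectors.

\begin{definition}
The \emph{critical index} $\beta[\XB]\in[0,\infty]$ is the infimum of the numbers
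$\beta\ge0$ for which there is $C$ such that
\begin{equation}\label{eq:index}
\varphi(m)\,a_m(f)\le C(N/m)^\beta\norm f,\qquad f\in\Sigma_N,\ 1\le m\le N.
\end{equation}
If there is no such $\beta$ we put $\beta[\XB]=\infty$.
\end{definition}

Taking $m=N$ shows that a basis with finite critical index is superdemocratic.

\subsection{Organization of the article}
Section~\ref{sec:term} collects notation and elementary estimates. In
Section~\ref{sec:linear} we answer Question~\ref{q:linear}.

\begin{theorem}\label{thm:linear}
Let $\XB$ be a basis of a quasi-Banach space, $w$ an admissible weight, and
$0<q\le\infty$. The following are equivalent.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item $\cG^w_q$ is a linear space.
\item $\cG^w_q=\cL^w_q$, and $\norm\cdot_{\cG^w_q}$ is equivalent to
$\norm\cdot_{\cL^w_q}$ on this space.
\item $\XB$ is $q$-democratic along paths.
\end{enumerate}
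If $\XB$ is a Schauder basis, these conditions hold if and only if $\XB$ is
superdemocratic.
\end{theorem}

In Section~\ref{sec:equal} we answer Question~\ref{q:equal}.

\begin{theorem}\label{thm:equal}
Let $\XB$ be a basis of a quasi-Banach space, $w$ an admissible weight, and
$0<q\le\infty$. The following are equivalent.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item $\cG^w_q=\cA^w_q$ as sets.
\item $\norm f_{\cG^w_q}\le C\norm f_{\cA^w_q}$ for some $C$ and all $f\in\XX$.
\item $\cA^w_q=\cL^w_q$ as sets.
\item There are $C$ and $\delta>0$ such that
\[
w(m)\varphi(m)a_m(f)\le C(m/N)^\delta w(N)\norm f,\qquad
f\in\Sigma_N,\ 1\le m\le N.
\]
\end{enumerate}
In particular, $\cG^\alpha_q=\cA^\alpha_q$ if and only if $\alpha>\beta[\XB]$.
\end{theorem}

In Section~\ref{sec:cheb} we show that, for Schauder bases, $\cC^w_q=\cA^w_q$ holds
under exactly the same conditions. Section~\ref{sec:examples} contains examples.
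There we build superdemocratic Schauder bases of Hilbert space with any prescribed
critical index, none of them truncation quasi-greedy. So linearity does not imply
equality, equality may depend on $\alpha$, and equality for all $\alpha$ does not
imply \eqref{eq:tqg}. We also give a basis that is not democratic and has linear
greedy classes.

\section{Terminology and notation}\label{sec:term}

By the Aoki--Rolewicz theorem we may assume that
$\norm{f+g}^p\le\norm f^p+\norm g^p$ for some $0<p\le1$. Passing to an equivalent
quasi-norm affects none of our statements. We fix $\kappa$ with
$\norm{x_n},\norm{x_n^*}\le\kappa$ for all $n$. The weight $w$ and the exponent $q$
are also fixed, and we write $\cA$, $\cC$, $\cG$, $\cL$ for the four classes. The
constants implicit in $\lesssim$ and $\approx$ may depend on $p$, $q$, $w$ and the
basis, but never on vectors or on running indices.

The function $\varphi$ is non-decreasing, and splitting a set into $R$ parts gives
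\begin{equation}\label{eq:doubling}
\varphi(Rm)\le R^{1/p}\varphi(m),\qquad R,m\in\NN.
\end{equation}
Hence $W=w\varphi$ satisfies \eqref{eq:weight} with $\nu+1/p$ in place of $\nu$. We
put $\varphi(0)=0$ and $w_j=w(2^j)$ for $j\ge0$.

Given $(t_m)$, let $\bar t_j$ be its $q$-mean over $2^j\le m<2^{j+1}$ (its maximum
if $q=\infty$). Then $\norm{(t_m)}_{w,q}\approx\norm{(w_j\bar t_j)_{j}}_q$. By
monotonicity,
\[
\norm f_\cA\approx\norm f+\norm{(w_j\sigma_{2^j}(f))_j}_q,\qquad
\norm f_\cL\approx\norm{(W(2^j)a_{2^j}(f))_j}_q.
\]
By \eqref{eq:weight} we have $\norm{(w_j)_{j\le J}}_q\approx w_J$. Consequently,
\begin{equation}\label{eq:sparse}
\norm f_\cA\lesssim w(N)\norm f,\qquad \norm f_\cL\lesssim W(N)a_1(f),
\qquad f\in\Sigma_N.
\end{equation}
We shall use the discrete Hardy inequality: for fixed $\theta,r>0$ and all
non-negative $(u_i)$,
\begin{equation}\label{eq:hardy}
\Big\lVert\Big(\Big(\sum_{i}2^{-\theta|i-j|}u_i^r\Big)^{1/r}\Big)_j\Big\rVert_q
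\lesssim\norm{(u_i)}_q.
\end{equation}
It follows from Young's inequality if $q\ge r$, and from the subadditivity of
$t^{q/r}$ otherwise.

A \emph{greedy enumeration} of $f$ is an injective map $\pi\colon\NN\to\NN$ with
$|x^*_{\pi(k)}(f)|=a_k(f)$ for all $k$. Its range contains the support of $f$, and
the greedy sets of $f$ are the initial segments of its greedy enumerations. Once
$\pi$ is fixed we write $G_mf=S_{\{\pi(1),\dots,\pi(m)\}}f$.

The null sequences $(b_n)$ whose non-increasing rearrangement $(b_m^*)$ satisfies
$\norm{(b_m^*)}_{W,q}<\infty$ form a quasi-Banach space $\ell^q_W$ (see
\cite[\S2]{GHN}). The next lemma is the usual Jackson estimate, proved as in
\cite[\S3]{GHN}. We use the convention $\gamma_0(f)=\norm f$.

\begin{lemma}\label{lem:jackson}
If $(b_n)\in\ell^q_W$, then $\sum_nb_nx_n$ converges unconditionally. Its sum $f$
satisfies
\begin{equation}\label{eq:jackson}
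\gamma_m(f)^p\le\sum_{i\ge j}\big(\varphi(2^i)a_{2^i}(f)\big)^p,
\qquad j\ge0,\ m\ge2^j-1,
\end{equation}
and
\begin{equation}\label{eq:jackson2}
\Big\lVert\Big(w_j\sup_{m\ge2^j-1}\gamma_m(f)\Big)_j\Big\rVert_q
\lesssim\norm f_\cL.
\end{equation}
Thus $\cL$ is a quasi-Banach space, $\cL\subseteq\cG$, and
$\norm f_\cA\le\norm f_\cG\lesssim\norm f_\cL$ for $f\in\cL$.
\end{lemma}

\begin{proof}
Enumerate the coefficients by decreasing modulus. Any sum of terms whose ranks lie
in $[2^i,2^{i+1})$ has norm at most $\varphi(2^i)b^*_{2^i}$, which is $O(1/w_i)$.
As $w_i$ grows geometrically, this gives unconditional convergence and
\eqref{eq:jackson}. Now multiply \eqref{eq:jackson} by $w_j^p$, use that
$w_j\lesssim2^{-\mu(i-j)}w_i$ for $i\ge j$, and apply \eqref{eq:hardy}.
\end{proof}

Finally, a series in $\cL$ converges if the quasi-norms of its terms decay
geometrically, again by the Aoki--Rolewicz theorem.

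\section{Linearity of the greedy classes}\label{sec:linear}

We begin with the sufficiency of the path condition. The point is that on a dyadic
range of ranks the coefficients either drop quickly, which is harmless, or are almost
constant on a long subinterval. In the second case the greedy sums follow a path.

\begin{proposition}\label{prop:suff}
If $\XB$ is $q$-democratic along paths, then $\cG\subseteq\cL$ and
$\norm f_\cL\lesssim\norm f_\cG$ for all $f\in\cG$.
\end{proposition}

\begin{proof}
Pick $c>0$ such that every path of length $\ell$ has at least $c\ell$ terms (at least
one term if $q=\infty$) of norm at least $c\varphi(\ell)$. Pick $K$ with
$W(2m)\le KW(m)/2$ for all $m$, and a power $L$ of $2$ with $(K/L)^p\le c^p/2$.

Let $f\in\cG$ and fix a greedy enumeration $\pi$. Write $a_m=a_m(f)$,
$\gamma_m=\gamma_m(f)$ and $u_j=W(2^j)a_{2^j}$. We claim that, for some constant $C$,
\begin{equation}\label{eq:recursion}
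u_{j+1}\le\tfrac12u_j+Cw_j\bar\gamma_j\qquad\text{whenever } M:=2^j\ge2L.
\end{equation}
This is clear if $a_{2M}\le a_M/K$, so assume $a_{2M}>a_M/K$. Put $\ell=M/(2L)$ and
split $[M,2M]$ into $L$ intervals of length $2\ell$. On one of them, say
$[n,n+2\ell]$, we have $a_n-a_{n+2\ell}\le a_M/L$. With $t=a_{n+2\ell}$ this gives
\[
t\ge a_{2M},\qquad a_n-t\le Kt/L.
\]
Choose $m\in[n,n+\ell)$ with $\gamma_m$ minimal, so that
$\gamma_m\le(M/\ell)^{1/q}\bar\gamma_j$. Let $(s_k)_{k=1}^\ell$ be the path through
$\pi(m+1),\dots,\pi(m+\ell)$ with the signs of the coefficients of $f$. Then
\[
\norm{G_{m+k}f-G_mf-ts_k}\le(K/L)\,t\varphi(\ell),\qquad1\le k\le\ell.
\]
Among the indices $k$ with $\norm{s_k}\ge c\varphi(\ell)$, choose one with
$\gamma_{m+k}$ minimal. Since all the numbers $m+k$ lie in $[M,2M)$, we have
$\gamma_{m+k}\le(M/(c\ell))^{1/q}\bar\gamma_j$. Therefore
\[
\tfrac12\big(ct\varphi(\ell)\big)^p\le\norm{G_{m+k}f-G_mf}^p
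\le\gamma_m^p+\gamma_{m+k}^p\lesssim\bar\gamma_j^{\,p}.
\]
As $\varphi(2M)\le(4L)^{1/p}\varphi(\ell)$, we obtain
$u_{j+1}\lesssim w_j\bar\gamma_j$, and the claim follows.

For $2^j\le2L$ we have $u_j\lesssim\norm f$. Iterating \eqref{eq:recursion} gives
\[
u_j\lesssim2^{-j}\norm f+\sum_{i<j}2^{-(j-i)}w_i\bar\gamma_i,
\]
so $\norm f_\cL\lesssim\norm f_\cG$ by \eqref{eq:hardy}. By
Lemma~\ref{lem:jackson}, $G_mf$ converges to $\sum_nx_n^*(f)x_n$. Since
$\liminf_m\gamma_m=0$, this sum is $f$. Hence $f\in\cL$.
\end{proof}

For the converse we first move the bad paths away from a given finite set.

\begin{lemma}\label{lem:paths}
Suppose that $\XB$ is not $q$-democratic along paths. Let $F\subseteq\NN$ be finite,
$0<\delta<1$ and $H>0$. There is a path $(s_k)_{k=1}^m$ that uses no index of $F$,
has $\varphi(m)\ge H$, and satisfies $\norm{s_k}\le\delta\varphi(m)$ for all $k$ with
at most $\delta m$ exceptions, and with no exception if $q=\infty$.
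\end{lemma}

\begin{proof}
For every $0<\eta<1$ there is a path $(s_k)_{k=1}^m$ that has the last property with
$\eta$ in place of $\delta$. Some $k$ is not exceptional, and
$\norm{s_k}\ge1/\kappa$. Hence $\varphi(m)\ge1/(\kappa\eta)$, and $m\to\infty$ as
$\eta\to0$. Delete the steps with $n_i\in F$. For small $\eta$ the new path has
length $m'\ge m/2$, so that $\varphi(m)\le2^{1/p}\varphi(m')$. Its terms are obtained
from distinct terms of the old path by subtracting vectors of norm at most
\[
\varphi(|F|)\le\kappa\eta\,\varphi(|F|)\,\varphi(m).
\]
So the new path is as required if $\eta$ is small enough.
\end{proof}

The next construction hides a few terms of large norm behind many terms with larger
coefficients. Test vectors of this shape appear in \cite[\S7]{GHN} and \cite{Woj}.
In the absence of unconditionality we add two devices. We tilt the coefficients so
that the algorithm must retrace a bad path, and we use both signs on the hidden part
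so that it cannot be cancelled in both cases.

\begin{proposition}\label{prop:nec}
If $\XB$ is not $q$-democratic along paths, then there are $f\in\cG$ and $g\in\cL$
with $f+g\notin\cG$.
\end{proposition}

\begin{proof}
Put $\theta=\min\{1,\mu,1/q\}$ if $q<\infty$, and $\theta=1$ otherwise. For each
$j\in\NN$ fix an integer $R_j\ge4$ and $0<\delta_j<1/2$ such that
\begin{equation}\label{eq:Rj}
w(k)\le4^{-j}w(m)\ \text{ whenever }k\le m/R_j,
\qquad \delta_j^\theta R_j^{1/p}\le4^{-j}.
\end{equation}

\emph{The construction.} At stage $j$, let $F$ be the finite set of indices used in
the previous stages. Apply Lemma~\ref{lem:paths} with $F$, $\delta_j$ and a large
$H$. We get a path of length $m_j\ge R_j$, with indices $n_i$ and signs
$\varepsilon_i$. Put
\[
k_j=\lfloor m_j/R_j\rfloor,\qquad t_j=\frac{2^j}{w(m_j)\varphi(k_j)},
\qquad\rho_j=t_j\varphi(m_j),
\]
and
\[
u_j=\sum_{i=1}^{m_j}\Big(1+\frac{i\delta_j}{m_j}\Big)\varepsilon_ix_{n_i}.
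\]
Since $m_j\le2R_jk_j$,
\begin{equation}\label{eq:rho}
\rho_j\le(2R_j)^{1/p}t_j\varphi(k_j)=(2R_j)^{1/p}\,2^j/w(m_j).
\end{equation}
As $H\to\infty$, both $m_j$ and $\varphi(k_j)$ tend to infinity, while $t_j$ and
$\rho_j$ tend to zero. So we can arrange the following.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $m_j\ge4|F|$.
\item There is a vector $h_j$ supported on a set $A_j$ with $A_j\cap F=\emptyset$ and
$|A_j|\le k_j$, whose coefficients have modulus at most $1$, and with
$\norm{h_j}\ge\varphi(k_j)/4$.
\item If $j>1$, then $\rho_j\le\delta_{j-1}\rho_{j-1}$, and $2t_j$ is smaller than
the modulus of every nonzero coefficient of $t_iu_i$ and of $t_ih_i$ for $i<j$.
\end{enumerate}
To get (b), take a vector that almost attains $\varphi(k_j)$ and delete its
coordinates in $F$. The indices used at stage $j$ are those of $A_j\cup\supp(u_j)$;
these two sets may intersect. By (c),
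\begin{equation}\label{eq:tail}
\sum_{i>j}\rho_i^p\lesssim(\delta_j\rho_j)^p.
\end{equation}
Define
\[
f=\sum_jt_ju_j,\qquad g^\pm=\sum_jt_j(\pm h_j-S_{A_j}u_j).
\]
The first series converges because $\norm{t_ju_j}\le2\rho_j$. By \eqref{eq:sparse}
and \eqref{eq:Rj}, the $j$th term of $g^\pm$ has quasi-norm
$\lesssim t_jW(k_j)\le2^{-j}$ in $\cL$. Hence $g^\pm\in\cL$.

\emph{The vector $f$ belongs to $\cG$.} Put $M_j=m_1+\dots+m_j$ and $M_0=0$. By (a),
$M_j\le2m_j$. The nonzero coefficients of $f$ have distinct moduli. The algorithm
removes the stages one after another, and runs through each path backwards. So, if
$n=M_{j-1}+r$ with $0\le r<m_j$,
\[
f-G_nf=t_j(s_{m_j-r}+e)+\sum_{i>j}t_iu_i,\qquad\norm e\le\delta_j\varphi(m_j),
\]
where $(s_k)$ is the path of stage $j$. By \eqref{eq:tail} we have
$\gamma_n(f)\lesssim\rho_j$ for all these $n$. Moreover
$\gamma_n(f)\lesssim\delta_j\rho_j$ outside a set $E$ of at most $\delta_jm_j$ values
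of $n$, which is empty if $q=\infty$. If $q<\infty$, then \eqref{eq:weight} gives
\[
\sum_{n\in E,\,n\ge1}\frac{w(n)^q}n
\lesssim\frac{w(m_j)^q}{m_j^{\mu q}}\sum_{n\in E,\,n\ge1}n^{\mu q-1}
\lesssim w(m_j)^q\,\delta_j^{\min\{1,\mu q\}}.
\]
In either case, the part of the sequence $(\gamma_n(f))$ with $M_{j-1}\le n<M_j$ has
$\norm\cdot_{w,q}$-size
\[
\lesssim\delta_j^\theta\rho_jw(m_j)\lesssim\delta_j^\theta R_j^{1/p}2^j\le2^{-j},
\]
by \eqref{eq:rho} and \eqref{eq:Rj}. Thus $f\in\cG$.

\emph{One of the vectors $f+g^\pm$ does not belong to $\cG$.} Put
$y_j=u_j-S_{A_j}u_j$, so that $f+g^\pm=\sum_jt_j(y_j\pm h_j)$. The vector $y_j$ is
disjoint from $h_j$. It has at least $3m_j/4$ nonzero coefficients, all with modulus
in $(1,2)$. Let $m_j/4\le n\le3m_j/4$. By (a) and (c), the vectors $f+g^+$ and
$f+g^-$ have a common greedy set $B$ of cardinality $n$. It consists of their
support in the stages before $j$ together with a part of $\supp(y_j)$. Therefore
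\[
(\mathrm{Id}-S_B)(f+g^+)-(\mathrm{Id}-S_B)(f+g^-)=2\sum_{i\ge j}t_ih_i.
\]
By \eqref{eq:tail}, \eqref{eq:rho} and \eqref{eq:Rj}, the terms with $i>j$ add up to
a vector of norm $\lesssim4^{-j}t_j\varphi(k_j)$. So, for large $j$, (b) yields
\[
\gamma_n(f+g^+)+\gamma_n(f+g^-)\gtrsim t_j\varphi(k_j),\qquad m_j/4\le n\le3m_j/4.
\]
It follows that
$\norm{f+g^+}_\cG+\norm{f+g^-}_\cG\gtrsim w(m_j)t_j\varphi(k_j)=2^j$ for all large
$j$. One of the two summands must be infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Proposition~\ref{prop:suff} and Lemma~\ref{lem:jackson} show that (iii) implies (ii).
It is obvious that (ii) implies (i). Since $\cL\subseteq\cG$,
Proposition~\ref{prop:nec} shows that (i) implies (iii).

If $\XB$ is superdemocratic, then $\norm{s_k}\gtrsim\varphi(k)\gtrsim\varphi(m)$ for
$k\ge m/2$, so (iii) holds. Conversely, let $\XB$ be a Schauder basis that satisfies
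(iii). Given $A$ and $\varepsilon$, run through $A$ in increasing order. The terms of
this path are partial sums of $\Ind_{\varepsilon,A}$. Hence
$\varphi(|A|)\lesssim\max_k\norm{s_k}\lesssim\norm{\Ind_{\varepsilon,A}}$.
\end{proof}

\section{Greedy classes vs.\ approximation spaces}\label{sec:equal}

Condition (iv) of Theorem~\ref{thm:equal} is a Bernstein inequality with a gain.
Passing from such an inequality to an embedding is a classical argument (see
\cite[Chapter 7]{DL} and \cite[\S4]{GHN}). We give the details because our bases
need not be total.

\begin{lemma}\label{lem:bernstein}
If condition \textup{(iv)} of Theorem~\ref{thm:equal} holds, then $\cA=\cL$.
\end{lemma}

\begin{proof}
Let $f\in\cA$, $f\ne0$. Choose $g_j\in\Sigma_{2^j}$ with
\[
\norm{f-g_j}\le\sigma_{2^j}(f)+2^{-j}\norm f/w_j,
\]
and put $d_i=g_i-g_{i-1}\in\Sigma_{2^{i+1}}$ for $i\ge1$. Then
$\norm{(w_i\norm{d_i})_i}_q\lesssim\norm f_\cA$, and $f=g_j+\sum_{i>j}d_i$.

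Fix $0<\eta\le1$ with $\eta(\nu+1/p)\le\delta/2$. Given $j\ge0$, put
\[
n_i=\big\lceil(2^\eta-1)2^{j-\eta(i-j)}\big\rceil,\qquad i>j.
\]
Then $n_i\le2^j$ and $\sum_{i>j}(n_i-1)<2^j$. Discard the support of $g_j$ and, for
each $i>j$, the indices of the $n_i-1$ largest coefficients of $d_i$. Fewer than
$2^{j+1}$ indices are discarded, so
\[
a_{2^{j+1}}(f)\le\sum_{i>j}a_{n_i}(d_i).
\]
We have $W(2^{j+1})\lesssim2^{\delta(i-j)/2}W(n_i)$. Also, by (iv),
$W(n_i)a_{n_i}(d_i)\lesssim2^{-\delta(i-j)}w_i\norm{d_i}$. Hence
\[
W(2^{j+1})a_{2^{j+1}}(f)\lesssim\sum_{i>j}2^{-\delta(i-j)/2}w_i\norm{d_i},
\]
and \eqref{eq:hardy} gives $\norm f_\cL\lesssim\norm f_\cA$.

It remains to see that $f$ equals $f':=\sum_nx_n^*(f)x_n\in\cL$. We have
$\sigma_m(g_j)^p\le\sigma_m(f)^p+\norm{f-g_j}^p$ for $m<2^j$, and
$\sigma_m(g_j)=0$ otherwise. So $(g_j)$ is bounded in $\cA$ and, by what we just
proved, in $\cL$. Thus $z_j=g_j-f'$ satisfies
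\[
\sup_{i,j}w_i\varphi(2^i)a_{2^i}(z_j)<\infty,\qquad
a_1(z_j)\le\kappa\norm{g_j-f}\to0.
\]
By \eqref{eq:jackson} with $m=0$ and dominated convergence, $\norm{z_j}\to0$. Hence
$f=f'$.
\end{proof}

Conversely, the embedding of $\cA$ in $\cL$ gives at once the inequality in (iv) with
$\delta=0$. To obtain a gain, we apply the embedding to all the dyadic greedy sums of
a vector.

\begin{lemma}\label{lem:gain}
If $\cA=\cL$, then the two quasi-norms are equivalent and condition \textup{(iv)} of
Theorem~\ref{thm:equal} holds.
\end{lemma}

\begin{proof}
The equivalence follows from Lemma~\ref{lem:jackson} and the open mapping theorem.
Let $f\in\Sigma_{2^J}$ and fix a greedy enumeration $\pi$. For $0\le j\le J$ put
\[
f_j=G_{2^j}f,\qquad v_j=w_j\norm{f_j}.
\]
Note that $f_J=f$, and that $\pi$ is a greedy enumeration of each $f_j$. By
\eqref{eq:sparse},
\begin{equation}\label{eq:fj}
\norm{f_j}_\cL\lesssim\norm{f_j}_\cA\lesssim v_j.
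\end{equation}
For $j\le k\le J$ we have $\norm{f_j}^p\le\norm{f_k}^p+\gamma_{2^j}(f_k)^p$. So
\eqref{eq:jackson2} and \eqref{eq:fj} provide a constant $C>1$ with
\begin{equation}\label{eq:v}
\norm{(v_j)_{j\le k}}_q\le Cv_k,\qquad0\le k\le J.
\end{equation}
We claim that there is $\delta>0$, independent of $f$ and $J$, such that
\begin{equation}\label{eq:decay}
v_i\lesssim2^{-\delta(J-i)}v_J,\qquad0\le i\le J.
\end{equation}

Suppose that $q<\infty$, and put $V_k=\sum_{j\le k}v_j^q$. By \eqref{eq:v},
$V_k\le C^q(V_k-V_{k-1})$, that is, $V_{k-1}\le(1-C^{-q})V_k$. Hence
$v_i^q\le(1-C^{-q})^{J-i}C^qv_J^q$, which is \eqref{eq:decay}.

Suppose now that $q=\infty$. Given $i\le k\le J$, put $h=f_i+\dots+f_k$. By
\eqref{eq:v} we have $\norm{f_j}\lesssim v_k/w_j$ for $j\le k$. The supports of the
vectors $f_j$ are nested, so
\[
\norm h\lesssim v_k/w_i,\qquad
\sigma_{2^l}(h)^p\le\sum_{l<j\le k}\norm{f_j}^p\lesssim(v_k/w_l)^p,\quad l\ge0.
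\]
Thus $\norm h_\cL\lesssim\norm h_\cA\lesssim v_k$, and
$\gamma_{2^i}(h)\lesssim v_k/w_i$ by \eqref{eq:jackson2}. The coefficient of $h$ at
$\pi(n)$ is that of $f$ multiplied by a non-negative integer which does not increase
with $n$. So $\pi$ is a greedy enumeration of $h$, and $G_{2^i}h=(k-i+1)f_i$. It
follows that
\[
(k-i+1)\,v_i\lesssim w_i\big(\norm h+\gamma_{2^i}(h)\big)\lesssim v_k.
\]
Hence there is an integer $L\ge1$, independent of $f$ and $J$, with
$v_{k-L}\le v_k/2$ for $L\le k\le J$. Together with \eqref{eq:v}, this gives
\eqref{eq:decay} with $\delta=1/L$.

Finally, $a_{2^i}(f)=a_{2^i}(f_i)$. By \eqref{eq:fj} and \eqref{eq:decay},
\[
W(2^i)a_{2^i}(f)\lesssim\norm{f_i}_\cL\lesssim2^{-\delta(J-i)}w_J\norm f.
\]
This is (iv) when $m$ and $N$ are powers of $2$. The general case follows by rounding
$m$ down and $N$ up.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
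Clearly (ii) implies (i). If (i) holds, then $\cG$ is linear, so $\cA=\cG=\cL$ by
Theorem~\ref{thm:linear}. If (iii) holds, then
$\norm f_\cG\lesssim\norm f_\cL\lesssim\norm f_\cA$ on $\cA$ by
Lemmas~\ref{lem:jackson} and~\ref{lem:gain}, and this gives (ii). Lemmas
\ref{lem:bernstein} and~\ref{lem:gain} show that (iii) and (iv) are equivalent. For
$w(m)=m^\alpha$, condition (iv) says that \eqref{eq:index} holds for some
$\beta<\alpha$.
\end{proof}

For truncation quasi-greedy bases all our conditions collapse to one. For bases with
the convergence property used in \cite{BBG}, the characterization of equality in the
next corollary is due to the authors of that paper.

\begin{corollary}
Let $\XB$ be truncation quasi-greedy. Then $\cG^w_q$ is linear if and only if
$\cG^w_q=\cA^w_q$, if and only if $\XB$ is superdemocratic.
\end{corollary}

\begin{proof}
Applied to the last term of a path, \eqref{eq:tqg} gives
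$\norm{s_k}\lesssim\norm{s_m}$. So linearity implies superdemocracy by
Theorem~\ref{thm:linear}. Superdemocracy and \eqref{eq:tqg} give
$\varphi(m)a_m(f)\lesssim\norm f$, whence condition (iv) of Theorem~\ref{thm:equal}
holds with $\delta=\mu$. Lastly, $\cA^w_q$ is linear.
\end{proof}

\section{The Chebyshev-greedy classes of a Schauder basis}\label{sec:cheb}

Optimizing the coefficients on the greedy set can only reduce the error. For Schauder
bases, however, it never turns a non-optimal class into an optimal one.

\begin{theorem}\label{thm:cheb}
Let $\XB$ be a Schauder basis of a quasi-Banach space, $w$ an admissible weight, and
$0<q\le\infty$. Then $\cC^w_q$ is linear if and only if $\cC^w_q=\cL^w_q$.
Consequently, $\cC^w_q=\cA^w_q$ if and only if $\cG^w_q=\cA^w_q$.
\end{theorem}

\begin{proof}
The second assertion follows from the first, since
$\cL\subseteq\cG\subseteq\cC\subseteq\cA$ and $\cA$ is linear. Assume that $\cC$ is
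linear; we must show that $\cC\subseteq\cL$.

The projections on intervals of $\NN$ are uniformly bounded. If $I$ is a finite
interval on which $|x_n^*(f)|<a_m(f)$, then no greedy set of $f$ of cardinality at
most $m$ meets $I$. Hence
\begin{equation}\label{eq:interval}
\vartheta_l(f)\gtrsim\norm{S_If},\qquad1\le l\le m.
\end{equation}
Let $\psi(k)$ be the limit, as $n\to\infty$, of the value at $k$ of the fundamental
function of $(x_i)_{i>n}$. Then $1/\kappa\le\psi\le\varphi$, and $\psi$ satisfies
\eqref{eq:doubling}.

\emph{Step 1: there is $c>0$ with $\psi\ge c\varphi$.} Suppose not, and let $R_j$ be
as in \eqref{eq:Rj}. Since $\varphi(k)/\psi(k)\le\kappa\varphi(k)$, both $k$ and
$\varphi(k)$ are large when this quotient is large. So we can recursively choose
$k_j$ with $2R_j^{1/p}\psi(k_j)\le4^{-j}\varphi(k_j)$ in such a way that the
following hold.
\begin{itemize}[leftmargin=*]
\item The numbers $m_j=R_jk_j$ satisfy $m_j\ge2m_{j-1}$, and the numbers
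$t_j=2^j/(w(m_j)\varphi(k_j))$ decrease strictly.
\item There is $h_j\in\Sigma_{k_j}$, supported to the right of all indices used
before, with $a_1(h_j)\le1$ and $\norm{h_j}\ge\varphi(k_j)/4$.
\item There is a set $B_j$ of $m_j$ indices to the right of $\supp(h_j)$ such that
\[
\Big\lVert\sum_{n\in B}x_n\Big\rVert\le2\psi(m_j)\le4^{-j}\varphi(k_j),
\qquad B\subseteq B_j.
\]
\end{itemize}
Put $f=\sum_j2t_j\sum_{n\in B_j}x_n$ and $g=\sum_jt_jh_j$. As in
Proposition~\ref{prop:nec}, $g\in\cL$. If
$m_1+\dots+m_{j-1}\le n<m_1+\dots+m_j$, then $n<2m_j$ and
\[
\gamma_n(f)^p\lesssim\sum_{i\ge j}\big(2^{-i}/w(m_i)\big)^p
\lesssim\big(2^{-j}/w(m_j)\big)^p.
\]
Hence $f\in\cG$. On the other hand, $a_{m_j}(f+g)\ge2t_j$. Applying
\eqref{eq:interval} to the smallest interval that contains $\supp(h_j)$ gives
$\norm{f+g}_\cC\gtrsim w(m_j)t_j\varphi(k_j)=2^j$ for all $j$. This contradicts the
linearity of $\cC$.

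\emph{Step 2: $\cC\subseteq\cL$.} Suppose that $f\in\cC\setminus\cL$, and put
$b_j=a_{2^j}(f)$. As $\XB$ is a Schauder basis, $\norm f_\cL=\infty$. In particular,
$b_j>0$ for all $j$. By \eqref{eq:doubling} there are successive finite intervals of
integers $J_2<J_3<\cdots$ with $\min J_r\ge r$ and
\[
T_r:=\norm{(w_j\varphi(2^{j-r})b_j)_{j\in J_r}}_q\ge4r.
\]
Put $\tau_r=r/T_r\le1/4$. By Step 1, for each $j\in J_r$ there are vectors
$y_j\in\Sigma_{2^{j-r}}$, supported arbitrarily far to the right, with
\[
a_1(y_j)\le\tau_rb_j,\qquad\norm{y_j}\ge\tfrac c2\,\tau_rb_j\varphi(2^{j-r}).
\]
Since the expansion of $f$ converges, we can choose them supported in successive
intervals $I_j$ such that
\[
|x_n^*(f)|<b_j/4\ \text{ for }n\in I_j,\qquad\norm{S_{I_j}f}\le\norm{y_j}/2.
\]

Let $Y_r=\sum_{j\in J_r}y_j$. For $j\in J_r$, the vectors $y_i$ with $i\in J_r$ and
$i<j$ have fewer than $2^{j-r}$ nonzero coefficients in all. So
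$a_{2^{j-r}}(Y_r)\le\tau_rb_j$. With $j_0=\min J_r$, we also have
$a_1(Y_r)\le\tau_rb_{j_0}$, and $Y_r$ has fewer than $2^{\max J_r-r+1}$ nonzero
coefficients. Hence
\[
\norm{Y_r}_\cL\lesssim\tau_r\norm{(w_{j-r}\varphi(2^{j-r})b_j)_{j\in J_r}}_q
\lesssim r2^{-\mu r},
\]
and $y=\sum_rY_r\in\cL$.

Fix $j\in J_r$. At least $2^j$ indices satisfy $|x_n^*(f)|\ge b_j$. None of them lies
in an interval $I_i$ with $i\ge j$, and fewer than $2^{j-1}$ of them lie in the
supports of the vectors $y_i$ with $i<j$. Thus $a_{2^{j-1}}(f+y)\ge b_j$, whereas
$|x_n^*(f+y)|<b_j/2$ on $I_j$. By \eqref{eq:interval},
\[
\vartheta_l(f+y)\gtrsim\norm{y_j+S_{I_j}f}\gtrsim\tau_rb_j\varphi(2^{j-r}),
\qquad2^{j-2}<l\le2^{j-1}.
\]
Therefore $\norm{f+y}_\cC\gtrsim\tau_rT_r=r$ for all $r$. This again contradicts the
linearity of $\cC$.
\end{proof}

We do not know whether Theorem~\ref{thm:cheb} extends to all bases.

\section{Examples}\label{sec:examples}

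\subsection{The trigonometric and Haar systems}
Let $1<r<\infty$, $r\ne2$. In $L_r(\mathbb T)$, a sum of $m$ consecutive exponentials
has norm of order $m^{1-1/r}$, while a sum of $m$ lacunary ones has norm of order
$m^{1/2}$. In $L_1[0,1]$, the normalized Haar functions on the intervals
$[0,2^{-j}]$, $0\le j<m$, add up to a function of norm at most $2$, while $m$
disjoint ones add up to a function of norm $m$. So these two Schauder bases are not
superdemocratic. By Theorems~\ref{thm:linear} and~\ref{thm:cheb}, none of their
greedy or Chebyshev-greedy classes is a linear space.

\subsection{Bases of Hilbert space with a prescribed critical index}
A basis is \emph{quasi-greedy for largest coefficients} if
$\norm{\Ind_{\varepsilon,A}}\le C\norm{\Ind_{\varepsilon,A}+g}$ whenever $a_1(g)\le1$
and the coefficients of $g$ vanish on $A$. Truncation quasi-greedy bases clearly have
this property.

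\begin{theorem}\label{thm:example}
For every $\beta\in[0,\infty]$, the separable Hilbert space has a superdemocratic
Schauder basis with critical index $\beta$ that is not quasi-greedy for largest
coefficients. All its greedy classes are linear, and $\cG^\alpha_q=\cA^\alpha_q$ if
and only if $\alpha>\beta$.
\end{theorem}

The construction places a conditional basis on the averages of successive blocks, as
Dilworth, Kalton and Kutzarova did in \cite{DKK}. Here the averages are taken against
a decaying profile, whose decay fixes the index.

\begin{proof}
For $c\in\FF^L$ put
\[
|c|_*^2=\int_{-1/2}^{1/2}\Big|\sum_{j=1}^Lc_je^{2\pi ijt}\Big|^2|t|^{1/2}\,dt.
\]
Then $|c|_*\le\norm c_2$, and $|c_j|\lesssim|c|_*$ by the Cauchy--Schwarz inequality.
The usual bound for the Dirichlet kernel gives $|(1,\dots,1)|_*^2\lesssim L^{1/2}$.
The Riesz projection is bounded on $L_2(|t|^{1/2}dt)$ \cite{Babenko,HMW}, so the
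projections on initial segments are bounded for $|\cdot|_*$, uniformly in $L$.

\emph{The blocks.} Let $v\in\mathbb R^D$ be positive and decreasing with $v(1)=1$,
and let $0<\tau\le1$. Write the rows of $f\in\FF^{L\times D}$ as $f_j=c_jv+e_j$ with
$e_j\perp v$, and define a Hilbertian norm by
\[
\norm f^2=\sum_{j=1}^Lb_j^2+\norm v_2^2\,|c|_*^2,\qquad
b_j^2=\norm{e_j}_2^2+\tau^2|c_j|^2.
\]
With absolute constants,
\[
\max_j\norm{f_j}_2\lesssim\norm f\le\sqrt2\,\norm f_2.
\]
Order the unit vectors row by row. A partial sum of $f$ consists of an initial segment
of rows and a part of one more row, and both have norm $\lesssim\norm f$. Hence, in
any $\ell_2$-sum of such blocks, the unit vectors form a semi-normalized Schauder
basis of a Hilbert space. We have $\varphi(m)\approx m^{1/2}$: the upper bound comes
from $\norm f\le\sqrt2\,\norm f_2$, and the lower bound from the parallelogram law.

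In each block we take $L$ so large that $z=(v,\dots,v)$ satisfies
$\norm z^2\le2\tau^2L$. Then
\begin{equation}\label{eq:test}
z\in\Sigma_{LD},\qquad a_1(z)=a_L(z)=1,\qquad
\frac{\varphi(L)a_L(z)}{\norm z}\gtrsim\frac1\tau.
\end{equation}
Below, the parameter $\tau$ of the $k$th block will tend to zero. So, once the basis
is known to be superdemocratic, \eqref{eq:test} shows that it is not quasi-greedy for
largest coefficients.

\emph{The case $\beta<\infty$.} In the $k$th block take
\[
s=\beta+1/k,\qquad D=k^k,\qquad v(i)=i^{-1/2-s},\qquad\tau=D^{-s}.
\]
Then $1/\tau=kD^\beta$, and \eqref{eq:test} shows that the critical index is at least
$\beta$.

For the opposite inequality fix $\gamma>\beta$; constants may now depend on $\gamma$.
Consider a nonzero row $f_j$ with $n_j$ nonzero entries, in a block with
$s\le\gamma$. We claim that
\begin{equation}\label{eq:row}
|c_j|\le\sqrt2\,(2n_j)^sb_j.
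\end{equation}
If $2n_j>D$, this follows from $\tau\ge(2n_j)^{-s}$. Otherwise $f_j$ vanishes in at
least $n_j$ of its first $2n_j$ entries. There $e_j=-c_jv$, and so
$\norm{e_j}_2\ge|c_j|\,n_j^{1/2}(2n_j)^{-1/2-s}$. This proves \eqref{eq:row}.

Now let $f\in\Sigma_N$, $m\le N$ and $t=a_m(f)>0$. We count the entries of $f$ of
modulus at least $t$. The blocks with $s>\gamma$ span a finite-dimensional space, so
they contain $\lesssim\norm f^2/t^2$ such entries. In the other blocks, the number of
entries with $|e_j(i)|\ge t/2$ is also $\lesssim\norm f^2/t^2$. Each remaining large
entry satisfies $|c_j|v(i)\ge t/2$. If row $j$ has $r_j\ge1$ of these, then
$r_j\le n_j$ and $|c_j|r_j^{-1/2-s}\ge t/2$. By \eqref{eq:row},
\[
t\,r_j^{1/2}\lesssim(n_j/r_j)^sb_j\le(n_j/r_j)^\gamma b_j.
\]
Summing over the rows of all these blocks and using H\"older's inequality,
\[
\sum_jr_j\lesssim\sum_jn_j^{\frac{2\gamma}{1+2\gamma}}
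\Big(\frac{b_j^2}{t^2}\Big)^{\frac1{1+2\gamma}}
\le N^{\frac{2\gamma}{1+2\gamma}}
\Big(\frac{\norm f^2}{t^2}\Big)^{\frac1{1+2\gamma}}.
\]
So $m$ is bounded by a constant times either $\norm f^2/t^2$ or this last quantity. In
both cases $t\,m^{1/2}\lesssim(N/m)^\gamma\norm f$. Hence the critical index equals
$\beta$, and the basis is superdemocratic.

\emph{The case $\beta=\infty$.} In the $k$th block take $D=2$, $v=(1,1/2)$ and
$\tau=1/k$. A nonzero row whose entries have modulus $0$ or $1$ is at squared distance
at least $1/5$ from $\FF v$. Hence $\norm{\Ind_{\varepsilon,A}}^2\ge|A|/10$, and the
basis is superdemocratic. By \eqref{eq:test}, inequality \eqref{eq:index} fails for
every exponent, already when $N=2m$.

The last assertion follows from Theorems~\ref{thm:linear} and~\ref{thm:equal}.
\end{proof}

\subsection{A non-democratic basis with linear greedy classes}
The Schauder condition cannot be dropped from the last sentence of
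Theorem~\ref{thm:linear}. For $k\in\NN$, let $P$ be the orthogonal projection of
$\FF^{4^k}$ onto the constant vectors, and put
\[
\norm f^2=\norm{f-Pf}_2^2+4^{-k}\norm{Pf}_2^2.
\]
Then $\norm f_\infty/\sqrt2\le\norm f\le\norm f_2$. So the unit vectors form a basis
of the $\ell_2$-sum of these blocks, and $\varphi(m)\approx m^{1/2}$. If a vector of
the $k$th block has $i\le4^k/2$ unimodular entries and no other nonzero entry, then
$\norm{Pf}_2^2\le i/2$, and hence $\norm f^2\ge i/2$. On the other hand, the sum of
all the unit vectors of a block has norm $1$. Thus the basis is not democratic.

Consider a path of length $m$. The blocks of size at most $m/4$ contain at most $m/3$
indices in all, and at most two blocks have size in $(m/4,2m)$. Regard each of these
two as a group, and regard the union of the blocks of size at least $2m$ as a third
group. One of the groups receives $d\ge2m/9$ steps of the path. For
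$d/4\le i\le d/2$, right after the $i$th of these steps every block of the group is at
most half full. So the corresponding term of the path has squared norm at least
$i/2\ge m/36$. For large $m$ this accounts for a fixed proportion of the terms, and
for bounded $m$ it suffices that every term has norm at least $1/\sqrt2$. Hence the
basis is $q$-democratic along paths for every $q$. By Theorems~\ref{thm:linear}
and~\ref{thm:equal}, each class $\cG^w_q$ is a Lorentz space strictly contained in
$\cA^w_q$.

\end{document}
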